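# Stochastic homogenization without uniform ellipticity and without regularity theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and Smart proved that a stationary ergodic, fully nonlinear elliptic equation homogenizes if the reciprocal of its lower ellipticity constant has a finite $d$-th moment. We give a short proof of the full theorem. It uses no Hölder or Harnack estimate, no obstacle problem and no subadditive ergodic theorem. The effective operator is defined as the critical level for the existence of a nonnegative supersolution in the whole space.

## 1. Introduction

### The theorem

Let $(\tau_y)_{y\in\mathbb R^d}$, $d\ge1$, be a measurable, measure-preserving, ergodic action on a probability space $(\Omega,\mathcal F,\mathbb P)$. For $M$ in the space $\mathbb S^d$ of symmetric matrices, put
$$\mathcal P^+_{\mu,\Lambda}(M)=-\mu\operatorname{tr}M_++\Lambda\operatorname{tr}M_-,\qquad \mathcal P^-_{\mu,\Lambda}(M)=-\mathcal P^+_{\mu,\Lambda}(-M).$$
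Let $F:\mathbb S^d\times\mathbb R^d\times\Omega\to\mathbb R$ be measurable and satisfy the hypotheses of [AS1]:

* **(F1)** $F(M,y,\tau_z\omega)=F(M,y+z,\omega)$.
* **(F2)** There are a constant $\Lambda\ge1$ and a random variable $\lambda:\Omega\to[0,\Lambda]$, almost surely positive, such that for $y\in B_1$,
$$\mathcal P^-_{\lambda(\omega),\Lambda}(M-N)\le F(M,y,\omega)-F(N,y,\omega)\le\mathcal P^+_{\lambda(\omega),\Lambda}(M-N).$$
* **(F3)** The functions $F(\cdot,\cdot,\omega)$ are uniformly equicontinuous on $\{|M|\le R\}\times\mathbb R^d$ for each $R$, and $C_0:=\operatorname{ess\,sup}|F(0,0,\cdot)|<\infty$. For some modulus $\rho$ and some $\sigma>\frac12$,
$$|F(M,y,\omega)-F(M,z,\omega)|\le\rho\big((1+|M|)|y-z|^\sigma\big).$$
* **(F4)** $L:=\mathbb E[\lambda^{-d}]<\infty$.

All differential equations and inequalities are meant in the viscosity sense.

**Theorem** (Armstrong–Smart [AS1, Theorem 1]). *There are an event $\Omega_1$ of full probability, a constant $\lambda_0\in(0,\Lambda)$ depending only on $d,\Lambda,L$, and a function $\overline F:\mathbb S^d\to\mathbb R$ with*
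$$\mathcal P^-_{\lambda_0,\Lambda}(M-N)\le\overline F(M)-\overline F(N)\le\mathcal P^+_{\lambda_0,\Lambda}(M-N),\tag{1}$$
*such that the following holds. For every $\omega\in\Omega_1$, every bounded Lipschitz domain $U$ and every $g\in C(\partial U)$, the solutions of*
$$F(D^2u^\varepsilon,x/\varepsilon,\omega)=0\ \text{ in }U,\qquad u^\varepsilon=g\ \text{ on }\partial U$$
*converge uniformly in $U$, as $\varepsilon\to0$, to the solution $u$ of $\overline F(D^2u)=0$ in $U$, $u=g$ on $\partial U$.*

### Previous proofs

Under uniform ellipticity, the linear case goes back to Papanicolaou and Varadhan [PV] and to Yurinskiĭ. The nonlinear case is due to Caffarelli, Souganidis and Wang [CSW]. Their proof, simplified in [AS2], applies the subadditive ergodic theorem to the contact set of an obstacle problem. It shows that this set spreads evenly, uses the Krylov–Safonov Hölder estimate to show that the obstacle solution is small, and concludes with perturbed test functions. A second proof under uniform ellipticity can be extracted from [AS3]. It uses ideas from the regularity theory of the Monge–Ampère equation.

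Without uniform ellipticity, Guo and Zeitouni [GZ] treated linear lattice equations under a moment condition of order $p>d$. To my knowledge, the only proof of the full theorem is the original one. It follows the obstacle method, and so it must first build a Krylov–Safonov theory for $\lambda^{-1}\in L^d$. This takes a barrier obtained by sliding singular functions, a Besicovitch covering iteration and an oscillation decay estimate [AS1, §3].

Regularity for such equations has since been developed further by Kim and Lee [KL] and Bowman [B]. Huang and Ma [HM] recently obtained rates for linear equations with finite range of dependence, using the theorem above as an input.

### What is new

We show that no regularity estimate is needed. Let $\overline F(M)$ be the supremum of the levels $\alpha$ at which $F(M+D^2w,y,\omega)=\alpha$ has a nonnegative supersolution in $\mathbb R^d$. Let $\underline F(M)$ be the infimum of the levels at which it has a nonpositive subsolution. The proof has three steps.

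1. A paraboloid inserted between such a supersolution and subsolution shows that $\overline F\le\underline F$. This needs only one point at which both are finite. It replaces the whole regularity theory.
2. Blowing up a supersolution at a point where it has a supporting plane produces a nonnegative supersolution in a large ball. Above the level $\overline F$, such points are therefore rare. The Alexandrov–Bakelman–Pucci (ABP) inequality turns this into an asymptotic minimum principle.
3. One more use of ABP gives both $\underline F\le\overline F$ and the ellipticity (1).

Convergence then follows by half-relaxed limits. The ellipticity bound also becomes explicit: (1) holds with $\lambda_0$ replaced by
$$\lambda_*:=\Lambda^{1-d}/\mathbb E[\lambda^{-d}].$$
In [AS1] the numerator is an unspecified constant $c(d,\Lambda)$.

Several ideas are borrowed. Defining $\overline F$ as a threshold for contact, and applying ABP when contact is rare, come from [CSW]. Measuring the supporting slopes of arbitrary supersolutions is as in [AS3]. An ABP comparison of the thresholds of $F$ and its odd reflection appears in [AS2]. Half-relaxed limits and relaxed boundary conditions are due to Barles and Perthame [BP]. No result of [AS1, AS2, AS3, CSW] is used.

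## 2. Conventions and standard facts

Supersolutions are lower semicontinuous and **may take the value $+\infty$**. They are tested only at points where they are finite. Likewise, subsolutions may take the value $-\infty$. Touching by a test function is always local.

Besides the Lebesgue density theorem, we use four standard facts.

**(E) Ergodic theorem** [JKO, §7.1]. If $f\in L^1(\Omega)$, then almost surely, for every bounded Borel set $A$,
$$\int_Af(\tau_{x/\varepsilon}\omega)\,dx\to|A|\,\mathbb E f\qquad(\varepsilon\to0).$$
This follows from Wiener's theorem for cubes by truncating $f$ and approximating $A$ by finite unions of cubes.

**(W) Well-posedness** [IL, CIL]. Let $G(X,y)$ be continuous, uniformly elliptic on a bounded Lipschitz domain $V$, and satisfy the last condition of (F3). A subsolution of $G=0$ that lies below a supersolution on $\partial V$ lies below it in $V$. The Dirichlet problem with continuous data has a unique solution.

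This fact is presupposed by the statement of the theorem, and it is our only use of $\rho$. Infinite values do not affect it. For large $K$, replace the subsolution $\psi$ by $\max(\psi,K|y|^2-n)$ and the supersolution $w$ by $\min(w,n-K|y|^2)$, and let $n\to\infty$.

**(S) Stability** [CIL, §6]. Let continuous operators $G_n$ converge locally uniformly to $G$, and let $R_n$ be nondecreasing with limit $R\le\infty$. If $w_n\ge0$ and $G_n(D^2w_n,y)\ge0$ in $B_{R_n}$, then
$$w(y)=\liminf_{n\to\infty,\ y'\to y}w_n(y')$$
satisfies $G(D^2w,y)\ge0$ in $B_R$. No upper bound on $w_n$ is needed, since a finite strict local minimum of $w-\varphi$ is a limit of finite local minima of $w_n-\varphi$ along a subsequence.

**(A) Alexandrov's theorem and change of variables.** At almost every point $p$, a convex function $h:\mathbb R^d\to\mathbb R$ has a second-order Taylor expansion with a Hessian $A(p)\ge0$, and $Dh$ is differentiable relative to its domain, with derivative $A(p)$ [V, Theorem 14.25]. If a map $T$ is injective on a measurable set $S$ and differentiable relative to $S$, then $\int_S f(T)|\det DT|=\int_{T(S)}f$ for Borel $f\ge0$ [Fr, 263D].

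We also record an elementary computation. If $k\ge d\Lambda/\mu$ and $y\neq0$, then
$$\mathcal P^+_{\mu,\Lambda}\big(D^2|y|^{-k}\big)=k|y|^{-k-2}\big((d-1)\Lambda-(k+1)\mu\big)<0.\tag{2}$$

Call $\omega$ *regular* if $|F(0,\cdot,\omega)|\le C_0$, if $\lambda(\tau_q\omega)>0$ for all $q\in\mathbb Q^d$, and if (E) holds at $\omega$ for $f=\lambda^{-d}$. Almost every $\omega$ is regular. For regular $\omega$, the operator $F(\cdot,\cdot,\omega)$ is uniformly elliptic on bounded sets, and $|F(M,y,\omega)|\le C_0+d\Lambda|M|$.

For regular $\omega$ put $\lambda_\omega(z)=\lambda(\tau_z\omega)$. On the null set of $z$ where this vanishes, use instead $\lambda(\tau_q\omega)$, with $q$ the first rational point of $B_1(z)$ in a fixed enumeration. Then $\lambda_\omega$ is Borel and everywhere positive. For $N\ge0$ and all $y$ in a neighbourhood of $z$,
$$\lambda_\omega(z)\operatorname{tr}N\le F(M,y,\omega)-F(M+N,y,\omega)\le\Lambda\operatorname{tr}N.\tag{3}$$

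Finally, the reflection $F^\dagger(M,y,\omega)=-F(-M,y,\omega)$ satisfies the same hypotheses as $F$. The substitution $(F,u)\mapsto(F^\dagger,-u)$ exchanges subsolutions and supersolutions. This is what "by symmetry" means below.

## 3. Two deterministic lemmas

The first lemma is the classical ABP inequality. We include a proof because we need a variable weight and infinite values.

**Lemma 1.** *Let $V$ be bounded and open. Let $w:\overline V\to\mathbb R\cup\{+\infty\}$ be lower semicontinuous and not identically $+\infty$, and let $f:V\to[0,\infty)$ be Borel. Suppose that $\operatorname{tr}X\le d\,f(x)$ whenever a quadratic polynomial with Hessian $X\ge0$ touches $w$ from below at $x\in V$. Let*
$$S=\Big\{p\in\mathbb R^d:\ \min_{\overline V}(w-p\cdot x)<\min_{\partial V}(w-p\cdot x)\Big\},$$
*and let $\Gamma\subset V$ be a Borel set containing all minimizers of $w-p\cdot x$ for all $p\in S$. Then*
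$$|S|\le\int_\Gamma f^d.$$
*In particular, if $\min_{\partial V}w\ge\min_{\overline V}w+a$ with $a\ge0$, then*
$$|B_1|\Big(\frac a{\operatorname{diam}V}\Big)^d\le\int_\Gamma f^d.\tag{4}$$

*Proof.* The set $S$ is open, and $h(p)=\max_{\overline V}(p\cdot x-w(x))$ is finite and convex. Let $S'\subset S$ be a set of full measure on which the conclusion of Alexandrov's theorem holds.

Fix $p\in S'$. A point $x$ attaining the maximum is a subgradient of $h$ at $p$, so $x=Dh(p)\in\Gamma$. Let $X=(A(p)+\delta I)^{-1}$ with $\delta>0$. For small $z$, the Taylor expansion gives $h(p+Xz)\le h(p)+x\cdot Xz+\frac12z\cdot Xz$. Hence
$$w(x+z)\ge(p+Xz)\cdot(x+z)-h(p+Xz)\ge w(x)+p\cdot z+\tfrac12z\cdot Xz.$$
By hypothesis, $\det X\le(\operatorname{tr}X/d)^d\le f(x)^d$. Letting $\delta\to0$ gives
$$1\le f(Dh(p))^d\det A(p).$$

In particular $A(p)>0$. So $Dh$ is injective on $S'$, because $Dh(p)=Dh(p')$ makes $h$ affine on $[p,p']$. Integrating the last display over $S'$ and changing variables gives $|S|\le\int_\Gamma f^d$. For (4), note that $S$ contains every $p$ with $|p|<a/\operatorname{diam}V$. ∎

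The second lemma is purely qualitative. It uses the usual radial barrier and touching by paraboloids (compare [CC, Sa]), but needs no iteration and no control of constants.

**Lemma 2.** *Let $\omega$ be regular, and let $w:\mathbb R^d\to[0,\infty]$ satisfy $F(M+D^2w,y,\omega)\ge\alpha$ in $\mathbb R^d$. If $w$ is finite at one point, then it is finite almost everywhere.*

*Proof.* On each bounded set there are constants $C,\mu>0$ such that
$$\mathcal P^+_{\mu,\Lambda}(D^2w)\ge-C.\tag{5}$$
Let $D=\{w<\infty\}$ and $y_0\in D$.

First, $D$ is dense. Suppose instead that $w=\infty$ on $\overline B_r(z)$. Take $R>|y_0-z|$, take $\mu$ for $B_R(z)$, and take $k$ as in (2). For large $t$, the function
$$w-t\big(|y-z|^{-k}-R^{-k}\big)$$
is negative at $y_0$ and nonnegative on the boundary of the annulus $r<|y-z|<R$. So it has an interior minimum. For large $t$, (2) contradicts (5) at that point.

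Next let $z\in D$, and apply (4) to $w+t|y-z|^2$ on $V=B_r(z)$, with $\Gamma=D\cap B_r(z)$. If a quadratic with Hessian $X\ge0$ touches this function from below, then (5) gives $\mu\operatorname{tr}X\le C+2td\Lambda$. Hence, for large $t$,
$$|B_1|\Big(\frac{tr^2-w(z)}{2r}\Big)^d\le\Big(\frac{C+2td\Lambda}{d\mu}\Big)^d\,|D\cap B_r(z)|.$$
Letting $t\to\infty$ yields
$$|D\cap B_r(z)|\ge\Big(\frac{\mu}{4\Lambda}\Big)^d|B_r|.$$
Since $D$ is dense, this extends to every centre $z$ and every $r\le1$, with $\mu$ locally uniform in $z$. Thus $\mathbb R^d\setminus D$ has no Lebesgue density point, so it is null. ∎

## 4. The effective operator

For $M\in\mathbb S^d$, $\alpha\in\mathbb R$ and $R\in\{1,2,\dots,\infty\}$, with $B_\infty=\mathbb R^d$, define
$$E_R(M,\alpha)=\big\{\omega:\ \exists\,w:B_R\to[0,\infty]\text{ with }w(0)=0\text{ and }F(M+D^2w,y,\omega)\ge\alpha\text{ in }B_R\big\}.$$

The limit in (S) preserves the conditions $w\ge0$ and $w(0)=0$. So the operators admitting such a $w$ in $B_R$ form a closed subset of $C(\mathbb S^d\times\mathbb R^d)$, with the topology of locally uniform convergence. The Borel sets of this space are generated by point evaluations, so $E_R(M,\alpha)$ is measurable. Applying (S) with $R_n=n$ also gives
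$$E_R(M,\alpha)\downarrow E_\infty(M,\alpha)\qquad\text{as }R\to\infty.\tag{6}$$
Infinite values are allowed precisely so that (6) needs no estimate.

The events decrease as $\alpha$ increases. Define
$$\boxed{\ \overline F(M)=\sup\{\alpha:\ \mathbb P[E_\infty(M,\alpha)]>0\}.\ }$$
This number is finite. Indeed, $w=0$ is almost surely admissible for $\alpha\le-C_0-d\Lambda|M|$. On the other hand, touching an admissible $w$ by $0$ at the origin gives $\alpha\le F(M,0,\omega)$.

For $N\ge0$, ellipticity gives
$$E_\infty(M+N,\alpha)\subset E_\infty(M,\alpha)\subset E_\infty(M+N,\alpha-\Lambda\operatorname{tr}N).$$
Therefore
$$0\le\overline F(M)-\overline F(M+N)\le\Lambda\operatorname{tr}N,\tag{7}$$
and in particular $\overline F$ is continuous.

Set $\underline F(M)=-\overline{F^\dagger}(-M)$. This is the infimum of those $\beta$ for which, with positive probability, there is $\psi:\mathbb R^d\to[-\infty,0]$ with $\psi(0)=0$ and $F(M+D^2\psi,y,\omega)\le\beta$ in $\mathbb R^d$.

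Let $\Omega_1$ be an event of full probability on which $\omega$ is regular and (E) holds for all the functions $\lambda^{-d}\mathbf 1_{E_R(M,\alpha)}$ with $M,\alpha$ rational, and for their counterparts for $F^\dagger$.

### Step 1. The two thresholds are ordered

**Proposition 3.** $\overline F\le\underline F$.

*Proof.* Suppose that $\underline F(M)<\beta<\alpha<\overline F(M)$. By (E), almost every $\omega$ has a translate in any given event of positive probability. So, by (F1), there is a single regular $\omega$ for which there are functions $\psi\le0\le w$, each finite somewhere, with
$$F(M+D^2\psi,y,\omega)\le\beta,\qquad F(M+D^2w,y,\omega)\ge\alpha\qquad\text{in }\mathbb R^d.$$
By Lemma 2 and symmetry, both are finite at some common point $z$.

Let $c=(\alpha-\beta)/(2d\Lambda)$. By (3), the function $\psi+c(R^2-|y-z|^2)$ is a subsolution at level $\alpha$. It lies below $w$ on $\partial B_R(z)$. Comparison gives
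$$cR^2\le w(z)-\psi(z)<\infty\qquad\text{for every }R,$$
which is absurd. ∎

### Step 2. An asymptotic minimum principle

**Proposition 4.** *Let $\omega\in\Omega_1$, let $V$ be bounded and open, let $v^\varepsilon\in C(\overline V)$, and let $Q$ be a quadratic polynomial with Hessian $M$.*

*(a) If $F(D^2v^\varepsilon,x/\varepsilon,\omega)\ge\alpha$ in $V$ and $\alpha>\overline F(M)$, then*
$$\min_{\overline V}(v^\varepsilon-Q)\ge\min_{\partial V}(v^\varepsilon-Q)-o(1)\qquad(\varepsilon\to0).$$

*(b) If $F(D^2v^\varepsilon,x/\varepsilon,\omega)\le\alpha$ in $V$ and $\alpha<\underline F(M)$, then*
$$\max_{\overline V}(v^\varepsilon-Q)\le\max_{\partial V}(v^\varepsilon-Q)+o(1)\qquad(\varepsilon\to0).$$

*Proof.* By symmetry it suffices to prove (a). We may assume that $\alpha$ and $M$ are rational. Indeed, $\overline F$ is continuous, so we can decrease $\alpha$ slightly and change $Q$ by an arbitrarily small amount on $\overline V$.

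Put $w=v^\varepsilon-Q$ and $a_\varepsilon=\min_{\partial V}w-\min_{\overline V}w$. If a quadratic with Hessian $X\ge0$ touches $w$ from below at $x$, then by (3),
$$\alpha\le F(M+X,x/\varepsilon,\omega)\le C_0+d\Lambda|M|-\lambda_\omega(x/\varepsilon)\operatorname{tr}X.$$
So Lemma 1 applies with $f(x)=K/\lambda_\omega(x/\varepsilon)$, where $K$ is independent of $\varepsilon$. For every $\Gamma$ admissible in that lemma,
$$a_\varepsilon^d\le C\int_\Gamma\lambda^{-d}(\tau_{x/\varepsilon}\omega)\,dx,\qquad C=C(d,K,\operatorname{diam}V).\tag{8}$$

Fix $\delta>0$ and a positive integer $R$, and let $\varepsilon<\delta/R$. Put $V_\delta=\{x\in V:\operatorname{dist}(x,\partial V)\le\delta\}$. Suppose that $x\in V\setminus V_\delta$ minimizes $w-p\cdot x$ over $\overline V$ for some $p$. Then
$$y\mapsto\varepsilon^{-2}\big(w(x+\varepsilon y)-w(x)-\varepsilon p\cdot y\big)$$
is nonnegative in $B_R$ and vanishes at $0$. By (F1), it is a supersolution of $F(M+\cdot\,,y,\tau_{x/\varepsilon}\omega)=\alpha$. Hence $\tau_{x/\varepsilon}\omega\in E_R:=E_R(M,\alpha)$.

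We may therefore take $\Gamma=V_\delta\cup\{x\in V:\tau_{x/\varepsilon}\omega\in E_R\}$ in (8). By (E),
$$\limsup_{\varepsilon\to0}a_\varepsilon^d\le C\Big(|V_\delta|\,L+|V|\,\mathbb E\big[\lambda^{-d}\mathbf 1_{E_R}\big]\Big).$$
Since $\alpha>\overline F(M)$, (6) shows that $E_R$ decreases to a null event. Let $\delta\to0$ and $R\to\infty$. By (F4) and dominated convergence, the right side tends to $0$. ∎

### Step 3. Equality of the thresholds, and ellipticity

**Proposition 5.** *For every $M\in\mathbb S^d$ and every positive definite $N$,*
$$\overline F(M-N)-\underline F(M)\ge d\,\Big(\frac{\det N}{L}\Big)^{1/d}.\tag{9}$$
*Consequently $\overline F=\underline F$, and (1) holds for every $0<\lambda_0\le\lambda_*=\Lambda^{1-d}/L$.*

*Proof.* Fix $\omega\in\Omega_1$, $\alpha<\underline F(M)$ and $\beta>\overline F(M-N)$. Write $Q_A(x)=\frac12x\cdot Ax$, and let $V$ be the ellipsoid $\{Q_N<1\}$. Solve
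$$F(D^2v_1^\varepsilon,x/\varepsilon,\omega)=\alpha,\quad F(D^2v_2^\varepsilon,x/\varepsilon,\omega)=\beta\quad\text{in }V,\qquad v_1^\varepsilon=v_2^\varepsilon=Q_M\quad\text{on }\partial V.$$
Proposition 4 gives $v_1^\varepsilon\le Q_M+o(1)$ and $v_2^\varepsilon\ge Q_{M-N}+1-o(1)$. So $w^\varepsilon=v_1^\varepsilon-v_2^\varepsilon$ satisfies
$$w^\varepsilon\le Q_N-1+o(1)\ \text{ in }V,\qquad w^\varepsilon=Q_N-1\ \text{ on }\partial V.$$

Let $S_\varepsilon$ be the set of slopes that Lemma 1 associates with $w^\varepsilon$. For $z\in V$, the function $Q_N(x)-Nz\cdot x$ has a strict global minimum at $z$. Hence $Nz\in S_\varepsilon$ for all small $\varepsilon$. By Fatou's lemma,
$$\liminf_{\varepsilon\to0}|S_\varepsilon|\ge|V|\det N.$$

Suppose now that a quadratic $\varphi$ with Hessian $X\ge0$ touches $w^\varepsilon$ from below at $x\in V$. We claim that
$$\lambda_\omega(x/\varepsilon)\operatorname{tr}X\le\beta-\alpha.$$
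If not, then (3) shows that for small $\delta,r>0$, the function $v_2^\varepsilon+\varphi+\delta(r^2-|\cdot-x|^2)$ is a subsolution at level $\alpha$ in $B_r(x)$. It lies below $v_1^\varepsilon$ on $\partial B_r(x)$ and strictly above it at $x$. This contradicts (W) and proves the claim.

Lemma 1 with $\Gamma=V$, followed by (E), now gives
$$\limsup_{\varepsilon\to0}|S_\varepsilon|\le\Big(\frac{(\beta-\alpha)_+}{d}\Big)^d|V|\,L.$$
The two bounds on $|S_\varepsilon|$ give $\beta-\alpha\ge d(\det N/L)^{1/d}$, which proves (9).

Letting $N\to0$ in (9) gives $\underline F\le\overline F$. By Proposition 3, the two are equal.

For ellipticity, define $\theta$ by $\Lambda\theta=L^{-1/d}$. Given a unit vector $\xi$ and $s>0$, take
$$N=s\,\xi\otimes\xi+s\theta^d(I-\xi\otimes\xi).$$
By (7) and (9),
$$\overline F(M-s\,\xi\otimes\xi)-\overline F(M)\ge ds\,\theta^{d-1}L^{-1/d}-(d-1)\Lambda s\,\theta^d=s\Lambda\theta^d=s\lambda_*.$$
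Adding this over the eigendirections of an arbitrary $N\ge0$, and recalling (7), we obtain
$$\lambda_*\operatorname{tr}N\le\overline F(M)-\overline F(M+N)\le\Lambda\operatorname{tr}N.$$
Splitting a general increment into its positive and negative parts gives (1). ∎

Since $L\ge\Lambda^{-d}$, we have $\lambda_*\le\Lambda$. So $\lambda_0=\lambda_*/2$ lies in $(0,\Lambda)$, as the theorem requires.

## 5. Convergence

Fix $\omega\in\Omega_1$, $U$ and $g$. Estimate (8) did not use the assumption $\alpha>\overline F(M)$. Taking $Q=0$ and $\Gamma=V=U$ in it, and using (E) and symmetry, we see that $u^\varepsilon$ is uniformly bounded for small $\varepsilon$. Define on $\overline U$
$$u^*(x)=\limsup_{\varepsilon\to0,\ \overline U\ni x'\to x}u^\varepsilon(x'),\qquad u_*(x)=\liminf_{\varepsilon\to0,\ \overline U\ni x'\to x}u^\varepsilon(x').$$

**The equation.** We claim the following.

> $(*)$ Let $\varphi$ be $C^2$ near $x_0\in\overline U$, and let $u^*-\varphi$ have a local maximum at $x_0$ relative to $\overline U$. If $x_0\in U$, or if $x_0\in\partial U$ and $u^*(x_0)>g(x_0)$, then $\overline F(D^2\varphi(x_0))\le0$.

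Suppose that $\overline F(D^2\varphi(x_0))>0$, and normalize so that $\varphi(x_0)=u^*(x_0)$. Let $Q$ be the second-order Taylor polynomial of $\varphi$ at $x_0$, plus $\eta|x-x_0|^2$. Choose $\eta>0$ so small that $\underline F(D^2Q)=\overline F(D^2Q)>0$.

For small $r$ we have $u^*<Q$ on $\overline U\cap\partial B_r(x_0)$, and $g<Q$ on $\partial U\cap\overline B_r(x_0)$. The latter set is empty if $x_0\in U$. With $V=U\cap B_r(x_0)$, it follows that
$$\limsup_{\varepsilon\to0}\max_{\partial V}(u^\varepsilon-Q)<0\le\limsup_{\varepsilon\to0}\max_{\overline V}(u^\varepsilon-Q).$$
This contradicts Proposition 4(b) with $\alpha=0$, and proves $(*)$.

**The boundary values.** Suppose that $u^*(x_0)-g(x_0)=2a>0$ at some $x_0\in\partial U$. Since $U$ is Lipschitz, there is $\kappa\in(0,1)$ such that, for every small $r$, the set $B_r(x_0)\setminus\overline U$ contains a ball $B_{\kappa r}(z)$, where $z$ depends on $r$.

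Take $k\ge d\Lambda/\lambda_0$ and put $b(y)=\kappa^k(|y|^{-k}-2^{-k})$. On $\overline U\cap\overline B_{2r}(z)$, consider the upper semicontinuous function
$$\Phi(x)=u^*(x)+a\,b\Big(\frac{x-z}r\Big).$$
As $r\to0$:

* $\Phi(x_0)\ge u^*(x_0)+a\kappa^k(1-2^{-k})$;
* on $\partial B_{2r}(z)$, we have $\Phi=u^*\le u^*(x_0)+o(1)$, by upper semicontinuity;
* at points of $\partial U$ where $u^*\le g$, we have $\Phi\le g(x_0)+a+o(1)<u^*(x_0)$, since $b\le1$ there.

So for small $r$, the maximum of $\Phi$ is attained at a point where $(*)$ applies. By $(*)$ and (1), for some $y$ with $\kappa\le|y|\le2$,
$$0\ge\overline F\big(-ar^{-2}D^2b(y)\big)\ge\overline F(0)-ar^{-2}\,\mathcal P^+_{\lambda_0,\Lambda}\big(D^2b(y)\big).$$
By (2), the right side tends to $+\infty$ as $r\to0$. This contradiction shows that $u^*\le g$ on $\partial U$.

**Conclusion.** The function $u^*$ is a subsolution of $\overline F=0$ in $U$, with $u^*\le g$ on $\partial U$. By symmetry, and because $\underline F=\overline F$, the function $u_*$ is a supersolution with $u_*\ge g$ on $\partial U$. Comparison for the uniformly elliptic operator $\overline F$ gives
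$$u^*\le u\le u_*\qquad\text{on }\overline U.$$
Since $\overline U$ is compact and $u$ is continuous, $u^\varepsilon\to u$ uniformly on $\overline U$. The event $\Omega_1$ does not depend on $U$ or $g$, so the theorem is proved. ∎
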